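\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newcommand{\ins}{\mathbin{\lrcorner}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Spin}{\mathrm{Spin}}

\title[Twistor forms on compact Ricci-flat manifolds]
{Twistor forms on compact Ricci-flat manifolds are parallel:\\
a short proof of Semmelmann's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Semmelmann proved that on a compact manifold with holonomy $\G_2$ or
$\Spin_7$, all Killing forms, all $*$-Killing forms, and all twistor forms
outside the middle degrees are parallel. We give a one-page proof with no
representation theory and no case distinctions. It uses only the vanishing
of the Ricci tensor, so it shows that every twistor form on every compact
Ricci-flat manifold is parallel.
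\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a Riemannian manifold without boundary, and identify
vectors with $1$-forms. A $p$-form $u$ is a \emph{twistor form}, or
\emph{conformal Killing form}, if
\begin{equation}\label{def}
\nabla_Xu=\frac1{p+1}\,X\ins du-\frac1{n-p+1}\,X\wedge\delta u
\qquad\text{for all }X\in TM .
\end{equation}
It is a \emph{Killing form} if also $\delta u=0$, and a
\emph{$*$-Killing form} if also $du=0$. As usual we assume
$1\le p\le n-1$, since \eqref{def} is vacuous for $p=0$ and $p=n$.

\begin{theorem}[Semmelmann {\cite[Theorems 1.1 and 1.2]{S06}}]\label{old}
On a compact manifold $M^7$ with holonomy $\G_2$, or $M^8$ with holonomy
$\Spin_7$, every Killing form and every $*$-Killing form is parallel. So is
every twistor $p$-form, provided $p\ne3,4$ in the first case and
$p\ne3,4,5$ in the second.
\end{theorem}

\subsection*{Previous work}
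The proof in \cite{S06}, the only one I know of, starts from a universal
Weitzenb\"ock formula for the holonomy group. It splits the form bundles,
and their tensor products with $TM$, into irreducible summands and computes
their Casimir eigenvalues. Some summands are handled by showing that the
curvature term vanishes on them, and the remaining six are treated one at a
time. For twistor $2$-forms it also uses Tachibana's theorem \cite{T69}
that $\delta u$ is a Killing field when $g$ is Einstein. The last remark of
\cite{S06} announces that a further Weitzenb\"ock formula settles $p=4$ for
$\Spin_7$. The general theory of such formulas is due to Semmelmann and
Weingart \cite{SW}.

On an arbitrary compact Ricci-flat manifold, twistor $1$-forms are parallel
by the classical theorem of Bochner and Yano \cite{YB}. In higher degree,
the classical vanishing theorems need the whole Weitzenb\"ock curvature
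term to be non-positive (see \cite[\S2]{S03}), and Ricci-flatness does not
imply this. On compact K\"ahler manifolds, Killing forms were treated by
Yamaguchi \cite{Y} and twistor forms by Moroianu and Semmelmann
\cite{MS03}.

\subsection*{What is new}
We give a direct proof of a stronger statement.

\begin{theorem}\label{new}
On a compact Ricci-flat Riemannian manifold $M^n$, every twistor $p$-form,
$1\le p\le n-1$, is parallel.
\end{theorem}

Metrics with holonomy contained in $\G_2$ or $\Spin_7$ are Ricci-flat. This
standard fact, which is also used in \cite{S06}, is due to Bonan \cite{Bo};
see \cite[Chapter 10]{J}. Hence \emph{Theorem \ref{new} implies all of
Theorem \ref{old}, and removes its restrictions on the degree.} To my
knowledge Theorem \ref{new} is new, as are its special cases $p=3,4$ for
$\G_2$ and $p=3,5$ for $\Spin_7$.

The idea is to apply Bochner's method to $du$ instead of $u$. We show that
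a twistor $p$-form on a Ricci-flat manifold satisfies
\[
\Delta(du)+(p-1)\,\nabla^*\nabla(du)=0 .
\]
No curvature term is left, and both operators are non-negative. Step~1
below rederives a classical integrability condition, which goes back to
Tachibana and Kashiwada \cite{T69,K}; see \cite{E} for an index-free
account. The new point is that its divergence gives this equation, and
hence a vanishing theorem.

\section{Notation}

We compute at a point, in a local orthonormal frame $(e_i)$ with
$\nabla e_i=0$ at that point, and sum over repeated indices. Write
$\nabla_i=\nabla_{e_i}$ and
$R_{ij}=R(e_i,e_j)=\nabla_i\nabla_j-\nabla_j\nabla_i$. The curvature acts
on tensors as a derivation commuting with contractions. We have
\[
d=e_j\wedge\nabla_j,\qquad \delta=-e_i\ins\nabla_i,\qquad
\nabla^*\nabla=-\nabla_i\nabla_i,
\]
and, for any form $\alpha$,
\begin{equation}\label{anti}
e_i\ins(e_j\wedge\alpha)+e_j\wedge(e_i\ins\alpha)=g(e_i,e_j)\,\alpha .
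\end{equation}
These give the usual Weitzenb\"ock formula for $\Delta=d\delta+\delta d$:
\begin{equation}\label{weitz}
\Delta\alpha=\nabla^*\nabla\alpha+e_j\wedge(e_i\ins R_{ij}\alpha).
\end{equation}
If $g$ is Ricci-flat, then for every $j$
\begin{equation}\label{flat}
R_{ij}e_i=0\qquad\text{and}\qquad(\nabla_iR)_{ij}=0 .
\end{equation}
The first expression is $-\Ric(e_j)$. The second vanishes by the contracted
Bianchi identity
$g\big((\nabla_iR)(e_i,X)Y,Z\big)=(\nabla_Z\Ric)(Y,X)-(\nabla_Y\Ric)(Z,X)$.

\section{Proof of Theorem \ref{new}}\label{proof}

A $p$-form $u$ is a twistor form if and only if
\begin{equation}\label{tw}
\nabla_Xu=X\ins a+X\wedge b\qquad\text{for all }X
\end{equation}
for some $(p+1)$-form $a$ and some $(p-1)$-form $b$. Indeed, \eqref{tw}
forces $du=(p+1)a$ and $\delta u=-(n-p+1)b$. In particular, $da=0$.

\subsection*{Step 1: differentiate}
By \eqref{tw}, \eqref{anti} and $da=0$,
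\[
e_j\wedge\nabla_j\nabla_iu
=e_j\wedge(e_i\ins\nabla_ja)+e_j\wedge e_i\wedge\nabla_jb
=\nabla_ia-e_i\wedge db .
\]
Subtracting this from
$e_j\wedge\nabla_i\nabla_ju=\nabla_i\,du=(p+1)\nabla_ia$ gives
\begin{equation}\label{first}
p\,\nabla_ia+e_i\wedge db=e_j\wedge R_{ij}u .
\end{equation}
This identity is tensorial, so it holds everywhere and in every orthonormal
frame.

\subsection*{Step 2: take the divergence}
Apply $\nabla_i$ to \eqref{first} and sum over $i$. The left side becomes
$-p\,\nabla^*\nabla a+ddb=-p\,\nabla^*\nabla a$. Therefore
\begin{align*}
-p\,\nabla^*\nabla a
&=e_j\wedge R_{ij}(\nabla_iu)
&&\text{since }(\nabla_iR)_{ij}=0,\\
&=e_j\wedge R_{ij}(e_i\ins a+e_i\wedge b)
&&\text{by \eqref{tw}},\\
&=e_j\wedge(e_i\ins R_{ij}a)+e_j\wedge e_i\wedge R_{ij}b
&&\text{since }R_{ij}e_i=0 .
\end{align*}
In the last line, the first term is $\Delta a-\nabla^*\nabla a$ by
\eqref{weitz}, and the second is $-2\,ddb=0$. Hence
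\begin{equation}\label{key}
\Delta a+(p-1)\,\nabla^*\nabla a=0 .
\end{equation}

\subsection*{Step 3: integrate}
Take the $L^2$ product of \eqref{key} with the closed form $a$:
\[
\|\delta a\|^2+(p-1)\,\|\nabla a\|^2=0 .
\]
Since $p\ge1$, we get $\delta a=0$. Then
$(p+1)\|a\|^2=(du,a)=(u,\delta a)=0$. So \emph{every twistor form on $M$ is
closed.}

\subsection*{Step 4: dualize}
Passing to the orientation cover if necessary, assume that $M$ is oriented.
Applying the Hodge star to \eqref{tw} gives
\[
\nabla_X(*u)=(-1)^{p-1}X\ins(*b)+(-1)^pX\wedge(*a).
\]
This has the form \eqref{tw}, so $*u$ is a twistor form of degree $n-p$,
and $1\le n-p\le n-1$. By Step~3 it is closed, that is, $\delta u=0$. Thus
$a=b=0$, and \eqref{tw} gives $\nabla u=0$.

This proves Theorem \ref{new}, and with it Theorem \ref{old}. \qed

\section{A complement}

This section is not needed for Theorems \ref{old} and \ref{new}. Keeping
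the Ricci terms in Step~2 gives a more general result. Recall that $g$ has
\emph{harmonic curvature} if $(\nabla_iR)_{ij}=0$. By the contracted
Bianchi identity, this holds whenever $\Ric$ is parallel.

\begin{theorem}
On a compact Riemannian manifold with harmonic curvature and $\Ric\le0$,
every twistor form is parallel. In particular, this holds if
$\Ric=\lambda g$ for a constant $\lambda\le0$.
\end{theorem}

\begin{proof}
Step~1 and the first two lines of the computation in Step~2 are unchanged.
Since $R_{ij}e_i=-\Ric(e_j)$, the third line acquires the extra terms
\[
-\,e_j\wedge(\Ric(e_j)\ins a)-e_j\wedge\Ric(e_j)\wedge b .
\]
The second of these vanishes because $\Ric$ is symmetric. So \eqref{key}
becomes
\begin{equation}\label{gen}
\Delta a+(p-1)\,\nabla^*\nabla a=e_j\wedge(\Ric(e_j)\ins a).
\end{equation}
At any point, choose the frame so that each $e_j$ is an eigenvector of
$\Ric$, with eigenvalue $\lambda_j\le0$. The inner product of the right
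side with $a$ is then $\sum_j\lambda_j|e_j\ins a|^2\le0$. Hence
$\|\delta a\|^2+(p-1)\|\nabla a\|^2\le0$, and we conclude as in Steps~3
and~4.
\end{proof}

When $\Ric=\lambda g$, the right side of \eqref{gen} is $(p+1)\lambda a$.
Two known examples show that the sign condition is needed, and provide a
check on the coefficients in \eqref{gen}.

\begin{enumerate}
\item On the unit sphere, $\lambda=n-1$, and Killing $p$-forms satisfy
$\nabla_Xa=-X\wedge u$ \cite[\S4]{S03}. So $\nabla^*\nabla a=(p+1)a$ and
$\Delta a=(p+1)(n-p)a$. The left side of \eqref{gen} is $(p+1)(n-1)a$, as
required.
\item On $\mathbb{CP}^m$ with K\"ahler form $\omega$ and $\lambda=2(m+1)$,
a function with $\Delta f=2\lambda f$ gives the twistor $2$-form
$u=dd^cf+6f\omega$ \cite{MS03}; see also \cite[\S2]{MS26}. Here
$a=2\,df\wedge\omega$, so $\Delta a=2\lambda a$ and
$\nabla^*\nabla a=\lambda a$. The left side of \eqref{gen} is $3\lambda a$,
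as required.
\end{enumerate}

\end{document}
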